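\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{Thm}{\bf Theorem}[section]
\newtheorem{Lem}[Thm]{\bf Lemma}
\newtheorem{Rem}[Thm]{\bf Remark}

\title{Short proofs of upper bounds for multiplicities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $R$ be a standard graded algebra of codimension $2$ over a field, and let
$M_1,M_2$ be the first two maximal shifts in its minimal free resolution.
R\"omer showed that $e(R)\leq M_1M_2/2$. We give a short elementary proof:
the Hilbert function of an Artinian reduction of $R$ lies under a triangle of
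base $M_2$ and height $M_1$. By a second short argument we obtain the bound
$e(R)\leq M_1\cdots M_c/c!$ in every codimension $c$, and in particular for
componentwise linear ideals, without decomposing Betti diagrams.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $K$ and give $S=K[x_1,\ldots,x_n]$ its standard grading. For a
nonzero proper graded ideal $I\subset S$ put $R=S/I$ and $c=\codim(R)$, and
write
$$
F\colon\quad \cdots\to F_2\to F_1\to F_0=S,
\qquad F_i=\bigoplus_{j\in\Z}S(-j)^{\beta_{i,j}},
$$
for the minimal graded free resolution of $R$. The \emph{maximal shifts} of $R$
are the numbers
$$
M_i=\max\{j\in\Z\colon \beta_{i,j}\neq 0\},\qquad i=1,\ldots,c.
$$
If $R$ is Cohen-Macaulay and each $F_i$ is generated in one degree, then the
multiplicity $e(R)$ equals $M_1\cdots M_c/c!$, by a theorem of Huneke and
Miller \cite{HM}. This led Herzog, Huneke and Srinivasan to conjecture that
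\begin{equation}\label{bound}
e(R)\leq M_1\cdots M_c/c!
\end{equation}
for every $R$; see \cite{HS}. In codimension $2$ the inequality was obtained
for Cohen-Macaulay rings by Herzog and Srinivasan \cite{HS}, for lattice ideals
by Gold \cite{Go}, and without any restriction by R\"omer
\cite[Theorem 2.4]{Ro}:

\begin{Thm}[R\"omer]\label{main}
If $\codim(R)=2$, then $e(R)\leq M_1M_2/2$.
\end{Thm}

R\"omer passes to an Artinian reduction along an almost regular sequence and
follows the shifts through long exact sequences of Koszul homology. He then
applies the Cohen-Macaulay case, which rests on identities for the degrees in a
Hilbert-Burch matrix. Migliore, Nagel and R\"omer \cite{MNR} sharpened the
Cohen-Macaulay case and gave another proof of it by induction with basic double
links. Herzog and Zheng \cite{HZ} determined when equality holds in
Theorem~\ref{main}.

A different route goes through the general case of \eqref{bound}, which is now
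a theorem. Eisenbud and Schreyer \cite{ES} proved it for Cohen-Macaulay rings
by establishing the conjectures of Boij and S\"oderberg \cite{BS1}, and Boij
and S\"oderberg \cite{BS2} removed the Cohen-Macaulay hypothesis. These proofs
determine the facets of the cone of Betti diagrams and decompose the diagram of
$R$ into pure ones.

In Section~\ref{two} we prove Theorem~\ref{main} directly. We keep R\"omer's
first step, the passage to an Artinian quotient of $K[x,y]$. The Hilbert
function of this quotient is at most $t+1$ in degree $t$, is convex from degree
$M_1-1$ on, and vanishes from degree $M_2-1$ on. Each of these facts takes at
most a few lines, and together they place its graph under a triangle of area
$M_1M_2/2$. The proof uses neither Koszul homology nor the Hilbert-Burch
theorem, needs no induction, and does not assume the Cohen-Macaulay case.

R\"omer also proved \eqref{bound} for componentwise linear ideals in
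characteristic $0$. To cover this result as well, we show in
Section~\ref{general} that \eqref{bound} follows for all ideals from the
K\"unneth formula for a single line bundle on $(\PP^1)^c$. These line bundles,
and the idea of pairing them with a free resolution, are due to Eisenbud and
Schreyer \cite{ES}, \cite[Section 4]{ES2}. Our observation is that one of them
gives the bound at once, so that the cone of Betti diagrams is not needed.
Section~\ref{two} does not depend on Section~\ref{general}.

\section{Codimension 2}\label{two}

We begin with two standard facts, valid for every $c$. Extending $K$ affects
neither $e(R)$ nor the $\beta_{i,j}$, so from now on $K$ is infinite. Let
$d=\dim(R)=n-c$. By graded Noether normalization \cite[Theorem 1.5.17]{BH}
there are linear forms $\ell_1,\ldots,\ell_d\in S$ whose images generate a
polynomial subring $P\subseteq R$ of dimension $d$ over which $R$ is finite.
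Put
$$
A=S/(\ell_1,\ldots,\ell_d),\qquad J=IA,\qquad \lambda=\dim_K A/J<\infty .
$$
Thus $A$ is a polynomial ring in $c$ variables, and $J$ contains a power of
each of them.

\begin{Lem}\label{length}
We have $e(R)\leq\lambda$.
\end{Lem}

\begin{proof}
For $d=0$ this is an equality. Let $d>0$. By Nakayama's lemma the $P$-module
$R$ is generated by $\lambda$ homogeneous elements of nonnegative degree. Hence
$\dim_K R_t\leq\lambda\dim_K P_t$ for all $t$. Now compare the leading
coefficients of the Hilbert polynomials.
\end{proof}

\begin{Lem}\label{exact}
If $B$ is an $S$-algebra with $IB=B$, then $F\otimes_S B$ is exact.
\end{Lem}

\begin{proof}
Its homology modules $\Tor_i^S(R,B)$ are $B$-modules annihilated by $I$.
\end{proof}

For the rest of this section let $c=2$. Write $A=K[x,y]$ and
$h(t)=\dim_K(A/J)_t$.

\begin{Lem}\label{shape}
The function $h$ has the following properties.
\begin{enumerate}
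\item[(i)] $h(t+1)-2h(t)+h(t-1)\geq 0$ for $t\geq M_1$.
\item[(ii)] $h(t)=0$ for $t\geq M_2-1$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Since $J$ is generated in degrees at most $M_1$, we have
$J_{t+1}=xJ_t+yJ_t$. Both summands contain $xyJ_{t-1}$, so
$$
\dim_K J_{t+1}\leq 2\dim_K J_t-\dim_K J_{t-1}.
$$
As $\dim_K A_t=t+1$ is linear in $t$, this is the assertion.

(ii) Put $G_i=F_i\otimes_S A$ and consider the complex
$$
G_2\overset{\psi}{\longrightarrow}G_1\overset{\varphi}{\longrightarrow}A,
\qquad \varphi(G_1)=J.
$$
Let $u\in A_t$. Since $J$ contains powers of $x$ and of $y$, there are
$p\in G_1[1/x]$ and $q\in G_1[1/y]$, homogeneous of degree $t$, with
$\varphi(p)=\varphi(q)=u$. Lemma~\ref{exact}, applied to $B=A[1/(xy)]$, gives
$p-q=\psi(w)$ for some $w\in G_2[1/(xy)]$ homogeneous of degree $t$.

The coordinates of $w$ are homogeneous Laurent polynomials of degree at least
$t-M_2\geq-1$. So none of their monomials has two negative exponents, and we
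can write $w=w'-w''$ with $w'\in G_2[1/x]$ and $w''\in G_2[1/y]$. Then
$$
p-\psi(w')=q-\psi(w'')\in G_1[1/x]\cap G_1[1/y]=G_1,
$$
and $\varphi$ maps this element to $u$. Hence $u\in J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $a=M_1$ and $b=M_2$. By Lemma~\ref{length} it suffices to show that
$\lambda=\sum_{t\geq0}h(t)$ is at most $ab/2$. We know that $h(t)\leq t+1$, and
that $h(t)=0$ for $t\geq b-1$. If $b\leq a$, this already gives
$\lambda\leq b(b-1)/2\leq ab/2$.

Let $b>a$. By Lemma~\ref{shape}(i) the function $h$ is convex on the integers
from $a-1$ to $b-1$. Since $h(a-1)\leq a$ and $h(b-1)=0$, it follows that
$$
h(a-1+k)\leq a\Bigl(1-\frac{k}{b-a}\Bigr)\qquad\text{for } k=0,\ldots,b-a.
$$
Therefore
$$
\lambda\leq\sum_{t=0}^{a-1}(t+1)+\sum_{k=1}^{b-a}a\Bigl(1-\frac{k}{b-a}\Bigr)
=\frac{a(a+1)}{2}+\frac{a(b-a-1)}{2}=\frac{ab}{2}. \qedhere
$$
\end{proof}

\begin{Rem}\rm
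Part (i) of Lemma~\ref{shape} is a classical property of ideals in two
variables. Part (ii) is equivalent to R\"omer's inequality between the second
maximal shifts of $A/J$ and of $R$. Our proof of it is the \v{C}ech computation
of $H^1(\PP^1,\cO(m))=0$ for $m\geq-1$, written out by hand. The triangle, with
vertices $(-1,0)$, $(a-1,a)$ and $(b-1,0)$, describes the Hilbert function of
the normalized pure diagram of type $(0,a,b)$. Boij and S\"oderberg \cite{BS2}
derive such comparisons of Hilbert functions from their decomposition theorem.
\end{Rem}

\section{Arbitrary codimension}\label{general}

Now let $c\geq1$ be arbitrary, and keep the notation $A$, $J$, $\lambda$ of
Section~\ref{two}. We need two well-known lemmas. The first appears, for
example, in \cite[proof of Theorem 2.1]{HZ}. The second is a cohomology chase
of the kind used in \cite{GLP}; see also \cite[Appendix B]{La}. We include
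their proofs.

\begin{Lem}\label{increasing}
We have $M_1<M_2<\cdots<M_c$.
\end{Lem}

\begin{proof}
Suppose that $M_{i+1}\leq M_i$ with $1\leq i<c$. Choose a homogeneous basis of
$F_i$, and let $f\in\Hom_S(F_i,S)$ be dual to a basis element of degree $M_i$.
The matrices of $F$ have entries in $(x_1,\ldots,x_n)$. Hence $f$ is not a
boundary of $\Hom_S(F,S)$, and for degree reasons it is a cycle. Thus
$\Ext^i_S(R,S)\neq0$, which is impossible since $I$ has grade $c>i$.
\end{proof}

\begin{Lem}\label{chase}
Let $\cdots\to\cE_2\to\cE_1\to\cE_0$ be a complex of coherent sheaves on a
projective variety $X$, exact outside a finite set, and let $\cC$ be the
cokernel of $\cE_1\to\cE_0$. If $H^i(X,\cE_i)=0$ for all $i\geq1$, then
$H^0(X,\cE_0)\to H^0(X,\cC)$ is surjective.
\end{Lem}

\begin{proof}
Let $\cB_i\subseteq\cZ_i\subseteq\cE_i$ be the boundaries and the cycles, and
let $i\geq1$. The sequence $0\to\cZ_i\to\cE_i\to\cB_{i-1}\to0$ and the
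finiteness of the support of $\cZ_i/\cB_i$ give
$$
H^i(X,\cB_{i-1})\hookrightarrow H^{i+1}(X,\cZ_i)\cong H^{i+1}(X,\cB_i).
$$
The last group is zero for $i\geq\dim(X)$. Hence $H^1(X,\cB_0)=0$, and the
claim follows because $\cC=\cE_0/\cB_0$.
\end{proof}

\begin{Thm}[Eisenbud-Schreyer, Boij-S\"oderberg]\label{all}
For every $R$ of codimension $c$ we have $e(R)\leq M_1\cdots M_c/c!$.
\end{Thm}

\begin{proof}
Write $A=K[y_1,\ldots,y_c]$. Let $X=(\PP^1)^c$, with coordinates $(s_k:t_k)$ on
the $k$-th factor, and define forms $\sigma_i$ of multidegree $(1,\ldots,1)$ by
$$
\prod_{k=1}^c(s_k+t_kz)=\sigma_0+\sigma_1z+\cdots+\sigma_cz^c.
$$
In the matrices of $F\otimes_SA$ substitute $\sigma_i$ for $y_i$. This yields a
complex of sums of line bundles on $X$. Twisting it by
$\cO(M_1-1,\ldots,M_c-1)$ we get a complex $\cE$ with
$$
\cE_i=\bigoplus_j\cO(M_1-1-j,\ldots,M_c-1-j)^{\beta_{i,j}}.
$$

The forms $\sigma_1,\ldots,\sigma_c$ vanish simultaneously only where the above
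product is constant in $z$, that is, at the point $o$ given by
$t_1=\cdots=t_c=0$. At any other point the image of $J$ generates the unit
ideal of the local ring, so $\cE$ is exact there by Lemma~\ref{exact}. In
particular the cokernel $\cC$ of $\cE_1\to\cE_0$ is supported at $o$.

On the chart $s_1=\cdots=s_c=1$, which contains $o$, the forms
$\sigma_1,\ldots,\sigma_c$ become the elementary symmetric polynomials in
$T=K[t_1,\ldots,t_c]$. The ring $T$ is free of rank $c!$ over the subring
$K[\sigma_1,\ldots,\sigma_c]\cong A$. Hence
$$
\dim_K H^0(X,\cC)=\dim_K T/JT=c!\,\lambda .
$$

By the K\"unneth formula, $H^i(X,\cO(m_1,\ldots,m_c))$ vanishes unless exactly
$i$ of the numbers $m_k$ are at most $-2$. Let $1\leq i\leq c$ and
$\beta_{i,j}\neq0$. By Lemma~\ref{increasing} we have $j\leq M_i\leq M_k$ for
all $k\geq i$, so at most $i-1$ of the numbers $M_k-1-j$ are at most $-2$. Thus
$H^i(X,\cE_i)=0$. The same holds for $i>c=\dim(X)$. Now Lemmas~\ref{length}
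and~\ref{chase} give
$$
c!\,e(R)\leq c!\,\lambda\leq\dim_K H^0(X,\cO(M_1-1,\ldots,M_c-1))
=M_1\cdots M_c. \qedhere
$$
\end{proof}

\begin{Rem}\rm
Theorem~\ref{all} contains the bounds of \cite{Ro} for componentwise linear and
$\mathbf{a}$-stable ideals, in every characteristic. The decomposition theorems
of \cite{ES} and \cite{BS2} give more, including the lower bound for the
multiplicity of Cohen-Macaulay rings. We do not recover that here.
\end{Rem}

\end{document}
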